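# Lyapunov exponents of second and higher order for the hyperbolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation with multiplicative Gaussian noise that is white in time. We compute the second Lyapunov exponent as a true limit, without any scaling assumption. For absolutely continuous spectral measures we prove $E u(t,x)^2\sim Ce^{\lambda_2t}$. In dimensions $d\le3$ we prove that all even-order exponents exist and, for homogeneous covariances, have exact large-order asymptotics. For space-time white noise we find the third and fourth moments in closed form and prove $\lambda_p=p^{3/2}/\sqrt{18}+O(p^{1/2})$.

## 1. Setting and results

Consider
$$\partial_t^2u=\Delta u+u\dot W,\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0,\qquad x\in\mathbb R^d .$$
The noise has covariance $\delta(t-s)f(x-y)$, where $f(x)=\int e^{i\xi\cdot x}\mu(d\xi)$ in the sense of distributions and $\mu\neq0$ is a symmetric tempered measure. Its Hilbert space is denoted by $\mathcal H$. We assume one of the following.

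* **(A)** $f$ is a nonnegative measure and $D:=\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.
* **(B)** $d=1$, and $\mu$ has a density $\varphi$ with $0<\varphi(\xi)\le C(1+|\xi|)^\delta$ a.e., where $0\le\delta<1/2$.

The noise is *homogeneous of degree* $\alpha\in(0,2)$ if $\mu(cE)=c^\alpha\mu(E)$ for all $c>0$. Space-time white noise is the case $d=\alpha=1$, $f=\delta_0$. Condition (B) includes fractional noise with $1/4<H<1/2$.

As in [BS], $u$ is the sum of its Wiener chaos series. Its law does not depend on $x$. With $S_j=\xi_1+\dots+\xi_j$,
$$Eu(t,x)^2=1+\sum_{n\ge1}J_n(t),\qquad J_n(t)=\int_{\substack{s_j>0\\ \sum s_j<t}}\int\prod_{j=1}^n\frac{\sin^2(s_j|S_j|)}{|S_j|^2}\,\mu^{\otimes n}(d\xi)\,ds. \tag{1}$$
Write $\lambda_p=\lim_{t\to\infty}t^{-1}\log E|u(t,x)|^p$ when the limit exists.

### Previous results

Balan and Song [BS] computed $\limsup t^{-1}\log Eu^2$ for homogeneous nonnegative functions $f$ and for fractional noise with $1/4<H<1/2$. They obtained the limit for Riesz kernels. For white noise, Chen and Dalang [CD] showed that $Eu^2=\cosh(t/\sqrt2)$.

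For higher moments, the order of growth in $p$ is known. Dalang and Mueller [DM] obtained $p^{4/3}$ for bounded $f$ in $d=3$. Hu and Wang [HW] obtained matching orders for power-law covariances. Chen, Guo and Song [CGS] proved, for white noise, that the upper and lower exponents lie between $C_1p^{3/2}$ and $C_2p^{3/2}$.

Exact constants are known for noise independent of time [BCC, CH, WXZ] and, recently, for noise coloured in time [BCW, C]. In [BCW] the dependence on $p$ is exactly $p(p-1)^{1/(3-\alpha)}$. Theorem 3 shows that this law fails for white noise. For noise white in time, I know of no earlier exact exponent of order above two, or sharp large-$p$ constant, for a nonconstant spatial covariance.

### New results

For $\kappa>0$ put
$$\rho(\kappa)=\sup_g\frac{\langle f,g^2\rangle}{\kappa^2\|g\|_2^2+\|\nabla g\|_2^2},$$
where $g$ ranges over nonzero real Schwartz functions.

**Theorem 1.** Assume (A), in any dimension, or (B). Then $\lambda_2$ exists and is the unique positive solution of $\rho(\lambda/2)=2\lambda$. If $\mu$ is absolutely continuous, then $e^{-\lambda_2t}Eu(t,x)^2$ converges to a limit in $(0,\infty)$.

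For homogeneous noise, $\rho(\kappa)=\kappa^{\alpha-2}\rho(1)$, so $\lambda_2=(2^{1-\alpha}\rho(1))^{1/(3-\alpha)}$. This is the value in [BS].

**Theorem 2.** Assume (A) and $d\le3$.

(a) $\lambda_p$ exists and is finite for every even $p$.

(b) If the noise is homogeneous of degree $\alpha$, there is $\mathfrak m\in(0,\infty)$, given by (8), such that
$$\lim_{p\to\infty}\frac{\log E|u(t,x)|^p}{t\,p^{(4-\alpha)/(3-\alpha)}}=\mathfrak m$$
uniformly in $t\ge t_0$, for each $t_0>0$. In particular $\lambda_p\sim\mathfrak m\,p^{(4-\alpha)/(3-\alpha)}$ along even $p$. For every $t>0$,
$$\lim_{y\to\infty}\frac{\log P(|u(t,x)|>e^y)}{y^{4-\alpha}}=-\frac1{4-\alpha}\Big(\frac{3-\alpha}{(4-\alpha)\mathfrak m t}\Big)^{3-\alpha}.$$

(c) In the setting of (b), let $\mathcal N(g)=\langle f*g^2,g^2\rangle$ and $K=\sup\mathcal N(g)/\|\nabla g\|_2^\alpha$, over real Schwartz $g$ with $\|g\|_2=1$. Then
$$\mathfrak m\ \ge\ \mathfrak m_*:=\frac{3-\alpha}{4-\alpha}\Big(\frac{K\alpha^{\alpha/2}(4-\alpha)^{1-\alpha/2}}{8}\Big)^{1/(3-\alpha)} .$$
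Equality holds whenever $\alpha\le1/3$, and also for white noise.

**Theorem 3.** Let $\dot W$ be space-time white noise in $d=1$.

(a) With $\lambda_4=\sqrt{18/5}$ and the modified Bessel function $I_0$,
$$Eu(t,x)^3=\cosh\big(\sqrt{3/2}\;t\big),$$
$$Eu(t,x)^4=\cosh^2\frac{\lambda_4t}{2}+\sqrt{\frac25}\int_0^t\sinh\big(\lambda_4(t-s)\big)I_0(\sqrt2\,s)\,ds\ \sim\ \tfrac12e^{\lambda_4t}.$$

(b) $\lambda_p$ exists for every real $p\ge2$, and
$$p\sqrt{\frac{p-1}{18}}\le\lambda_p\le p\sqrt{\frac{p+5}{18}} .$$
For even $p$, the number $5$ may be replaced by $3$. Hence $\mathfrak m=1/\sqrt{18}$, and $\log P(|u(t,x)|>e^y)\sim-8y^3/(3t^2)$ as $y\to\infty$.

The third moment in (a) is the signed moment. We do not decide whether $\mathfrak m=\mathfrak m_*$ for the remaining homogeneous covariances.

## 2. Proof of Theorem 1

Put $r_\kappa(\xi)=(\kappa^2+|\xi|^2)^{-1}$ and $\omega(\xi)=(1+|\xi|)^\delta$, with $\delta=0$ under (A). Define
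$$T_n(\eta)=\int\prod_{j=1}^nr_\kappa(\eta+S_j)\,d\mu^{\otimes n},\qquad T_n^\omega=\int\omega(S_n)\prod_{j=1}^nr_\kappa(S_j)\,d\mu^{\otimes n}.$$
As in [BS], formula (1) gives
$$\int_0^\infty e^{-\beta t}dJ_n(t)=\int\prod_j\mathcal I_\beta(S_j)\,d\mu^{\otimes n},\qquad \mathcal I_\beta(\xi)=\frac{2}{\beta(\beta^2+4|\xi|^2)}. \tag{2}$$
For $\beta>0$ this equals $(2\beta)^{-n}T_n(0)$, with $\kappa=\beta/2$.

Under (A) we have
$$T_n(\eta)\le T_n(0). \tag{3}$$
Indeed, $\prod r_\kappa(S_j)$ is the Fourier transform of a nonnegative integrable function. The shift by $\eta$ multiplies that function by a character, and $f^{\otimes n}\ge0$. To justify Parseval's formula, multiply $\mu$ by $e^{-\varepsilon|\xi|^2}$ and let $\varepsilon\downarrow0$.

Under either hypothesis,
$$\varepsilon_N:=\sup_\eta\frac1{\omega(\eta)}\int_{|\eta+\xi|\ge N}(\omega r_\kappa)(\eta+\xi)\,\mu(d\xi)\quad\text{satisfies}\quad\varepsilon_0<\infty,\quad \varepsilon_N\to0. \tag{4}$$
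Under (A), use (3) with $n=1$ and the bound $r_\kappa1_{\{|\xi|\ge N\}}\le2r_N$. Under (B), use $\varphi(\xi-\eta)\le C\omega(\xi)\omega(\eta)$ and $\int\omega^2r_\kappa<\infty$.

The operator $\mathcal A\psi=r_\kappa^{1/2}\,\mu*(r_\kappa^{1/2}\psi)$ is symmetric and positivity preserving. It is bounded on $L^2$ by Schur's test with the function $\omega r_\kappa^{1/2}$. Its norm is therefore the supremum of its quadratic form. By Plancherel's theorem, $\|\mathcal A\|=\rho(\kappa)\in(0,\infty)$.

**Lemma 4.** $\ \limsup_n(T_n^\omega)^{1/n}\le\rho(\kappa)\le\liminf_{n\text{ even}}T_n(0)^{1/n}$.

*Proof.* The function $\log r_\kappa$ is $1/\kappa$-Lipschitz. Split $T_n^\omega$ according to the last index $j\ge0$ with $|S_j|<N$, where $S_0=0$. By (4),
$$T_n^\omega\le(1+N)^\delta\sum_{j=0}^n\varepsilon_N^{n-j}U_j,\qquad U_j=\int_{|S_j|<N}\prod_{i\le j}r_\kappa(S_i)\,d\mu^{\otimes j}.$$
Shift the starting point and average it over the ball $B_\varepsilon$, with $\varepsilon\le1$. This gives
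$$U_j\le e^{j\varepsilon/\kappa}|B_\varepsilon|^{-1}\big\langle r_\kappa^{-1/2}1_{B_\varepsilon},\mathcal A^j(r_\kappa^{1/2}1_{B_{N+1}})\big\rangle\le C_{\varepsilon,N}\big(e^{\varepsilon/\kappa}\rho(\kappa)\big)^j.$$
Taking $N$ large and $\varepsilon$ small proves the first inequality.

Let $0<\rho'<\rho(\kappa)$. Choose a bounded, compactly supported unit vector $\psi\ge0$ with $\langle\psi,\mathcal A\psi\rangle\ge\rho'$. For even $n$, Jensen's inequality for the spectral measure gives
$$\rho'^n\le\langle\psi,\mathcal A^n\psi\rangle\le C\int_{\operatorname{supp}\psi}T_n(\eta)\,d\eta.$$
So $T_n(\eta_n)\ge c\rho'^n$ for a bounded sequence $\eta_n$. Under (A), apply (3). Under (B), restrict $T_{n+2}(0)$ to $|S_1|\le1$, $|S_2-\eta_n|\le\varepsilon$. Since $\varphi>0$ a.e., this gives $T_{n+2}(0)\ge c_\varepsilon e^{-n\varepsilon/\kappa}T_n(\eta_n)$. Let $\varepsilon\downarrow0$ and $\rho'\uparrow\rho(\kappa)$. ∎

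**The limit.** By Lemma 4, along even $n$,
$$\frac1n\log\int e^{-\beta t}dJ_n(t)\to\Theta(\beta):=\log\frac{\rho(\beta/2)}{2\beta}\qquad(\beta>0).$$
The function $\Theta$ is convex and decreases strictly from $+\infty$ to $-\infty$. Let $\lambda$ be its zero.

If $\beta>\lambda$, Lemma 4 gives $\sum_nJ_n(t)\le e^{\beta t}\sum_n\int e^{-\beta s}dJ_n(s)\le Ce^{\beta t}$.

Now let $\beta<\lambda$ be a point of differentiability of $\Theta$, and put $\tau=-\Theta'(\beta)>0$. By Chernoff's bound, the probability measures proportional to $e^{-\beta t}dJ_n(t)$ concentrate on $[(\tau-\varepsilon)n,(\tau+\varepsilon)n]$. Since $\Theta(\beta)>0$, it follows that $J_n((\tau+\varepsilon)n)\ge e^{\beta(\tau-\varepsilon)n}$ for large even $n$. The second moment is nondecreasing, so $\liminf t^{-1}\log Eu^2\ge\beta$. Such $\beta$ are dense in $(0,\lambda)$. Hence $\lambda_2=\lambda$.

**The prefactor.** Let $\mu=\varphi\,d\xi$. On $L^1(\omega\,d\xi)$ define $P_\beta\psi=\mathcal I_\beta\cdot(\varphi*\psi)$. By (4), these operators are bounded and analytic in $\operatorname{Re}\beta>0$, and $\mathcal I_\beta\varphi\in L^1(\omega\,d\xi)$.

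Let $\chi_N=1_{B_N}$. By (4), $\|(1-\chi_N)P_\beta\|\to0$. The operator $\chi_NP_\beta\chi_N$ is compact, as one sees by approximating $\varphi$ in $L^1(B_{2N})$ by continuous functions. So $P_\beta^2$ is compact.

Since $\{\varphi>0\}$ is symmetric and has positive measure, the kernel of $P_\lambda^2$ is positive on a strip $|\xi-\xi'|<\varepsilon$. Thus $P_\lambda$ is irreducible. Its spectral radius $z$ is at least $1$, by Lemma 4.

We use the Perron–Frobenius theorem [S, V.5.2]: a nonzero spectral radius of an irreducible positive operator with a compact power is an algebraically simple isolated eigenvalue. It has a strictly positive eigenfunction $\psi$ and a strictly positive eigenfunctional $\ell$. Normalize $\ell(\psi)=1$. Then
$$z^n\ell(\mathcal I_\lambda\varphi)=\ell\big(P_\lambda^n(\mathcal I_\lambda\varphi)\big)\le C(2\lambda)^{-n}T^\omega_{n+1},$$
so $z=1$.

For $\operatorname{Re}\beta>\lambda$, formula (2) yields
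$$\int_0^\infty e^{-\beta t}Eu(t,x)^2dt=\frac1\beta\Big(1+\int(1-P_\beta)^{-1}(\mathcal I_\beta\varphi)\,d\xi\Big). \tag{5}$$
The simple eigenvalue continues analytically, with $z'(\lambda)=\ell(P'_\lambda\psi)<0$. Hence (5) has a simple pole at $\lambda$, with residue
$$C_0=\frac{\ell(\mathcal I_\lambda\varphi)\int\psi}{\lambda|z'(\lambda)|}>0 .$$

If $\operatorname{Re}\beta=\lambda$ and $\beta\ne\lambda$, then $|\mathcal I_\beta|<\mathcal I_\lambda$ everywhere, because $\mathcal I_\beta(\xi)$ is the Laplace transform of an a.e. positive function. A nonzero solution of $P_\beta v=v$ would give $\ell(|v|)<\ell(P_\lambda|v|)=\ell(|v|)$. By the Fredholm alternative, (5) is therefore analytic at $\beta$. The Wiener–Ikehara theorem, applied to the nondecreasing function $Eu^2$, gives $Eu^2\sim C_0e^{\lambda t}$. ∎

## 3. Proof of Theorem 2(a) and (b)

For $d\le3$ the wave kernel $G_t$ is a nonnegative measure of mass $t$, and $u$ is the Itô solution of [D]. Let $u_\theta$ be the solution for covariance $\theta f$. From $\sin^2(s|\xi|)/|\xi|^2\le(1+s^2)r_1(\xi)$ and (3),
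$$J_n(t)\le\big(Dt(1+t^2)\big)^n/n! . \tag{6}$$

**Lemma 5.** Let $p$ be even and $m(t)=\|u_\theta(t,0)\|_p$. Then
$$1\le m(s)\le m(t+s)\le\big(1+2\sqrt{p\theta D}\,(1+t+s)^{3/2}\big)\,m(t)\,m(s).$$

*Proof.* Smoothing $W$ in space by a Gaussian kernel does not increase $D$. The smoothed solutions converge in $L^p$, by (6) and hypercontractivity. So we may assume that $f$ is bounded and continuous.

For $z=(\tau,x)$ and $r\le\tau$, let $M_r(z)=E[u_\theta(z)\mid\mathcal F_r]$. Put $\Phi_r(\mathbf z)=E\prod_{i=1}^pM_r(z_i)$, where all $\tau_i\le t+s$. Itô's formula gives the following moment equation (compare [DMT]). For $t\le r\le\min\tau_i$,
$$\Phi_r(\mathbf z)=\Phi_t(\mathbf z)+\theta\sum_{i<j}\int_t^r\!\!\iint\Phi_{r'}(\mathbf z^{ij})f(y-y')\,G_{\tau_i-r'}(x_i-dy)\,G_{\tau_j-r'}(x_j-dy')\,dr'.$$
Here $\mathbf z^{ij}$ has $z_i,z_j$ replaced by $(r',y),(r',y')$.

This is a linear Volterra equation with a nonnegative kernel of bounded mass. Its unique bounded solution is monotone in the datum $\Phi_t$. For the datum $1$, the solution is the time shift of the solution started at time $0$. Therefore
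$$(\inf\Phi_t)\,m(s)^p\le m(t+s)^p\le(\sup\Phi_t)\,m(s)^p .$$
The equation started at time $0$ shows that $\Phi_t\ge1$, so $m$ is nondecreasing. Finally, the inequalities of Hölder, Minkowski and Burkholder (with constant $2\sqrt p$) give
$$(\sup\Phi_t)^{1/p}\le\sup_z\|M_t(z)\|_p\le1+2\sqrt{p\theta}\;m(t)\Big(D\int_0^{t+s}(1+r^2)\,dr\Big)^{1/2}.\qquad∎$$

We need an estimate of de Bruijn–Erdős type. If $Q\ge0$ is nondecreasing and $Q(t+s)\le Q(t)+Q(s)+C\log(2+t+s)$, then
$$Q(T)\le(T/L+1)\big(Q(L)+6C\log(2+L)\big)\qquad(T,L>0). \tag{7}$$
To see this, merge $n=\lceil T/L\rceil$ blocks of length $L$ in pairs, repeatedly. Round $j$ has at most $2^{1-j}n$ mergers, and each costs at most $C(j+1)\log(2+L)$.

By (7), $Q(T)/T$ has a finite limit. Taking $Q=\log m$ proves (a).

For (b) we use a small-noise lemma. Its lower bound is the Cameron–Martin argument used in [BCW].

**Lemma 6.** Let $k_n\in\mathcal H^{\otimes n}$ be symmetric, with $k_0=1$ and $\|k_n\|\le L^n/n!$. For $p\ge2$ put $\varepsilon=(p-1)^{-1/2}$ and
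$$F_\varepsilon=\sum_n\varepsilon^nI_n(k_n),\qquad S(h)=\sum_n\langle k_n,h^{\otimes n}\rangle,\qquad M_\gamma=\sup_{h\in\mathcal H}|S(h)|e^{-\gamma\|h\|^2/2},$$
where $I_n$ is the multiple Wiener integral. Then $M_1\le\|F_\varepsilon\|_p\le M_{1-1/p}+C_L\varepsilon$. In particular, $\|F_\varepsilon\|_p\to M_1$ as $p\to\infty$.

*Proof.* We have $S(h)=E[F_\varepsilon\exp(W(h)/\varepsilon-\|h\|^2/(2\varepsilon^2))]$. The $L^{p/(p-1)}$ norm of the exponential is $e^{\|h\|^2/2}$. Hölder's inequality gives the lower bound.

For the upper bound, conditioning on finitely many coordinates reduces us to $\mathcal H=\mathbb R^N$, with standard Gaussian measure $\mathsf g$. Apply Talagrand's inequality $W_2(\nu,\mathsf g)^2\le2\operatorname{Ent}(\nu|\mathsf g)$ [T] to $\nu\propto|F_\varepsilon|^p\mathsf g$. It yields a coupling $X\sim\mathsf g$, $X'\sim\nu$ with
$$\log E|F_\varepsilon|^p\le E\big[p\log|F_\varepsilon(X')|-\tfrac12|X'-X|^2\big].$$
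By Jensen's inequality,
$$\|F_\varepsilon\|_p\le E\sup_h|F_\varepsilon(X+h/\varepsilon)|\,e^{-(1-1/p)\|h\|^2/2}.$$

The binomial formula for Hermite polynomials gives
$$F_\varepsilon(X+h/\varepsilon)=S(h)+\sum_{j\ge1,\,l\ge0}\binom{j+l}{j}\varepsilon^j\big\langle I_j(k_{j+l})(X),h^{\otimes l}\big\rangle ,$$
where $I_j$ acts on $j$ of the variables. We have $E\|I_j(k_{j+l})\|\le\sqrt{j!}\,\|k_{j+l}\|$ and $s^le^{-s^2/4}\le\sqrt{2^ll!}$. So the double sum contributes at most
$$\sum_{j\ge1}\frac{(\varepsilon L)^j}{\sqrt{j!}}\sum_{l\ge0}\frac{(\sqrt2L)^l}{\sqrt{l!}}\le C_L\varepsilon .$$
Finally, $M_\gamma\to M_1$ as $\gamma\uparrow1$, because $|S(h)|\le e^{L\|h\|}$. ∎

By (6), the lemma applies to the chaos kernels of $u(T,0)$. Then $S(h)=u^h(T,0)$, where, for smooth $h$,
$$\partial_t^2u^h=\Delta u^h+Vu^h,\qquad V(t,\cdot)=f*h(t,\cdot),$$
with initial data $(1,0)$. Define
$$Q_p(T)=\log\|u_{1/(p-1)}(T,0)\|_p,\qquad Q_\infty(T)=\sup_h\big\{\log|u^h(T,0)|-\tfrac12\|h\|_{\mathcal H}^2\big\}.$$
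By Lemma 6, $Q_p\ge Q_\infty$ and $Q_p\to Q_\infty$ pointwise.

By Lemma 5, estimate (7) holds for $Q_p$, $p$ even, with $C$ independent of $p$. It therefore holds for $Q_\infty$, and
$$\mathfrak m:=\lim_{T\to\infty}Q_\infty(T)/T \tag{8}$$
exists in $[0,\infty)$. In (7) for $Q_p$, divide by $T$, let $p,T\to\infty$ jointly, and then let $L\to\infty$. Together with $Q_p\ge Q_\infty$, this shows that $Q_p(T)/T\to\mathfrak m$ as $T\to\infty$ and $p\to\infty$ through even integers.

For homogeneous noise, $u(c\,\cdot,c\,\cdot)$ has the law of $u_{c^{3-\alpha}}$. Hence, for all real $p\ge2$,
$$\log\|u(t,0)\|_p=Q_p(T)\ge Q_\infty(T),\qquad T=t(p-1)^{1/(3-\alpha)}. \tag{9}$$
This proves the moment limit in (b) for even $p$. Monotonicity of $L^p$ norms extends it to real $p$. Positivity of $\mathfrak m$ follows from (c).

For the tail, let $\Xi=\log^+|u(t,x)|$. For every real $\vartheta$,
$$y^{-(4-\alpha)}\log E\exp(\vartheta y^{3-\alpha}\Xi)\to\mathfrak m\,t\,\vartheta_+^{(4-\alpha)/(3-\alpha)}\qquad(y\to\infty).$$
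For $\vartheta\le0$ this holds simply because $0\le\Xi<\infty$. The limit is finite and differentiable on $\mathbb R$, so the Gärtner–Ellis theorem gives the tail formula. ∎

## 4. Proof of Theorem 2(c)

White noise is treated in Section 5. Replacing $f$ by $\theta f$ multiplies both $\mathfrak m$ and $\mathfrak m_*$ by $\theta^{1/(3-\alpha)}$. Also $K<\infty$, since $\mathcal N(g)\le\|f*g^2\|_\infty\le2\rho(1)\|\nabla g\|_2^\alpha$. Set
$$A_0=\frac{\alpha}{4-\alpha},\qquad c^2=1+A_0=\frac4{4-\alpha},\qquad\Lambda=2-\frac{c^2}2 ,$$
and normalize $f$ so that $K=2c^2A_0^{-\alpha/2}$. Then $\mathfrak m_*=\Lambda/2$. In this section $\|\cdot\|$ is the $L^2(\mathbb R^d)$ norm.

### 4.1 Lower bound

Take a Schwartz function $g$ with $\|g\|=1$ and $\|\nabla g\|^2=A_0$. Let $h=\frac12g^21_{[0,T]}$. Then $V=\frac12f*g^2$ is smooth, bounded and nonnegative. By translation invariance, the solution $U$ with this static potential satisfies
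$$1\le U(T,x)\le\exp\big(Q_\infty(T)+T\mathcal N(g)/8\big).$$

For $\kappa>\mathfrak m+\mathcal N(g)/8$, the positive bounded function $\psi=\int_0^\infty e^{-\kappa t}U\,dt$ solves $(\kappa^2-\Delta-V)\psi=\kappa$. For $\chi\in C_c^\infty$, expanding $\|\nabla\chi-\chi\nabla\log\psi\|^2\ge0$ gives
$$\|\nabla\chi\|^2\ge\int\chi^2\,\frac{-\Delta\psi}{\psi}\ge\int(V-\kappa^2)\chi^2.$$
Letting $\chi\to g$, we get $\kappa^2\ge\mathcal N(g)/2-A_0$. By dilation, $g$ can be chosen with $\mathcal N(g)$ arbitrarily close to $2c^2$. Hence $\mathfrak m\ge1-c^2/4=\mathfrak m_*$.

### 4.2 Upper bound for $\alpha\le1/3$

We show that time-dependent potentials do no better than static ones.

In polar coordinates $\mu$ has radial part $r^{\alpha-1}dr$. For $\alpha<1$ this gives the standard representation
$$f(x)=\int_{S^{d-1}}|\theta\cdot x|^{-\alpha}\,\varsigma(d\theta) \tag{10}$$
with a finite nonnegative measure $\varsigma$.

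**Lemma 7.** For a real Schwartz function $e$ with $\|e\|=1$,
$$\|f*e^2\|_\infty\le RK\|\nabla e\|^\alpha,\qquad R=2^\alpha\,\Gamma(\tfrac32)/\Gamma(\tfrac{3-\alpha}2).$$

*Proof.* Let $\mathsf J=\int\nabla e\,\nabla e^{\mathsf T}$, which is positive definite. Put $s^2=\theta^{\mathsf T}\mathsf J^{-1}\theta$ and $\nu=\mathsf J^{-1}\theta/s^2$. Since $\theta\cdot\nu=1$, the density of $\theta\cdot x$ under $e^2dx$ is bounded by
$$\tfrac12\|\partial_\nu(e^2)\|_1\le\|\partial_\nu e\|=1/s.$$
Consequently, for every $x_0$,
$$\int|\theta\cdot(x-x_0)|^{-\alpha}e^2dx\le\frac1s\int_{-s/2}^{s/2}|\tau|^{-\alpha}d\tau=\frac{2^\alpha s^{-\alpha}}{1-\alpha}.$$

Let $g^2$ be the centred Gaussian density with covariance $\mathsf J^{-1}/4$. Then $\|\nabla g\|=\|\nabla e\|$ and
$$\iint|\theta\cdot(x-y)|^{-\alpha}g^2(x)g^2(y)\,dx\,dy=s^{-\alpha}\,\Gamma(\tfrac{1-\alpha}2)/\sqrt\pi .$$
The ratio of the last two right-hand sides is $R$. Integrating in $\varsigma$ gives $\|f*e^2\|_\infty\le R\,\mathcal N(g)$. ∎

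Write $[\phi,\psi]=\frac12\langle f*\phi,\psi\rangle$ and $[\phi]=[\phi,\phi]^{1/2}$.

**Lemma 8.** For $e$ as above, let $A=\|\nabla e\|^2$, $n=[e^2]^2$ and $B=\Lambda+A-n/2$. Then $B\ge1$ and $1+A\le C_\alpha B$. Moreover, if $\|\zeta\|\le B^{-1/2}$, then
$$[e(e-\zeta)]^2\le(2\Lambda+n)\big(1-\langle e,\zeta\rangle\big).$$

*Proof.* The definition of $K$ and concavity give
$$n\le c^2(A/A_0)^{\alpha/2}\le2(\Lambda-1)+2A.$$
So $B\ge1$. The first inequality also gives $B\ge A/2-C$, and hence $1+A\le C_\alpha B$.

Since $f\ge0$, we have $[e\phi]^2\le\frac12\|f*e^2\|_\infty\|\phi\|^2$. By Lemma 7 this is at most $S\|\phi\|^2$, where $S=Rc^2(A/A_0)^{\alpha/2}$.

Now use $\alpha\le1/3$. Since $\Gamma>0.885$ on $(0,\infty)$, we have $R<1.27$ and $Rc^2<1.39<16/11\le\Lambda$. By concavity,
$$(A/A_0)^\alpha\le8^\alpha\Big(1-\alpha+\frac{\alpha A}{8A_0}\Big)\le\frac43+A\le\Lambda+A.$$
Because $\Lambda\le2$ and $B\ge1$, it follows that
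$$S\le\Lambda\sqrt{\Lambda+A}\le\Lambda\sqrt B+n/2. \tag{11}$$

Put $r=B^{-1/2}\le1$ and $q=\langle e,\zeta\rangle\le r$. Write $e-\zeta=(1-r)e+(re-\zeta)$, and note that $\|re-\zeta\|^2\le2r(r-q)$. The triangle and Cauchy–Schwarz inequalities give
$$[e(e-\zeta)]^2\le\Big((1-r)\sqrt n+\sqrt{2rS(r-q)}\Big)^2\le\big((1-r)n+2rS\big)(1-q).$$
By (11), $(1-r)n+2rS\le2\Lambda+n$. ∎

By density, it suffices to consider smooth compactly supported $h$ in $Q_\infty(T)$. Put $H(t)=\langle f*h(t),h(t)\rangle$, so that $\|h\|_{\mathcal H}^2=\int H$.

Let $w$ solve $\partial_t^2w=\Delta w+Vw$ with data $(\chi,0)$. Here $\chi\in C_c^\infty$ equals $1$ on $B_{T+1}$, and $\|\chi\|_{H^1}^2\le C(1+T)^d$. By finite speed of propagation, $w(T,0)=u^h(T,0)$. With $v=\partial_tw$, define the nonlinear energy
$$\mathcal E=\|v\|^2+\|\nabla w\|^2+\Lambda\|w\|^2-\frac{[w^2]^2}{2\|w\|^2}.$$
By backward uniqueness $(w,v)\neq(0,0)$ at all times. So $w(t)=0$ only at isolated times, and $\mathcal E$ extends continuously to them.

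At all other times put $e=w/\|w\|$, $\zeta=2\|w\|v/\mathcal E$ and $q=\langle e,\zeta\rangle$. Then $\mathcal E=\|v\|^2+B\|w\|^2$, so $\|\zeta\|\le B^{-1/2}$. Differentiation gives
$$\mathcal E'/\mathcal E=\langle V,e\zeta\rangle-[e^2,e\zeta]+(\Lambda+n/2)q .$$
Since $\langle V,e\zeta\rangle\le H+\frac12[e\zeta]^2$, Lemma 8 yields
$$\mathcal E'/\mathcal E\le H+\Lambda+\tfrac12[e(e-\zeta)]^2-(\Lambda+n/2)(1-q)\le H+\Lambda .$$
Therefore
$$\|w(s)\|_{H^1}^2\le C(1+T)^d\exp\Big(\Lambda s+\int_0^sH\Big). \tag{12}$$

It remains to pass to the point value. Every one-dimensional marginal of $G_s$ has density $\frac121_{[-s,s]}$. So (10) gives $\|f*G_s\|_\infty\le Cs^{1-\alpha}$. Also $\int w^2dG_s\le C(1+s)\|w\|_{H^1}^2$:

* for $d=1$ this is immediate;
* for $d=2$, use $\|G_s\|_{3/2}=Cs^{1/3}$ and $H^1\subset L^6$;
* for $d=3$, use $w(s\theta)^2\le s^{-1}\int_s^\infty|\partial_rw(r\theta)|^2r^2dr$.

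By Cauchy–Schwarz,
$$\Big|\int Vw\,dG_s\Big|^2\le H\,\|f*G_s\|_\infty\int w^2dG_s.$$
Duhamel's formula and (12) now give
$$|u^h(T,0)|\le1+C(1+T)^Ce^{\Lambda T/2}\int_0^T\sqrt{H(s)}\;e^{\frac12\int_0^sH}ds .$$
By Cauchy–Schwarz again, the last integral is at most $\sqrt T\,e^{\|h\|_{\mathcal H}^2/2}$. Thus $Q_\infty(T)\le\Lambda T/2+O(\log T)$, and $\mathfrak m\le\mathfrak m_*$. ∎

## 5. Proof of Theorem 3

Use the light-cone coordinates $a=(t+x)/\sqrt8$ and $b=(t-x)/\sqrt8$, and put $\sigma=a+b=t/\sqrt2$. Then $\frac12W$ becomes a standard white noise $\mathsf B$ in the $(a,b)$-plane. Order the plane coordinatewise. For a bounded Borel set $\mathcal D$, put
$$Z(\mathcal D)=1+\sum_{n\ge1}\int_{z_1<\dots<z_n,\ z_i\in\mathcal D}\mathsf B(dz_1)\cdots\mathsf B(dz_n).$$
Three properties follow directly from this series.

* **(Z1)** Conditioning $Z(\mathcal D)$ on the noise in $\mathcal D'$ gives $Z(\mathcal D\cap\mathcal D')$. In particular, $\|Z(\mathcal D)\|_p$ increases with $\mathcal D$.
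* **(Z2)** The law of $Z(\mathcal D)$ is invariant under translations, under $z\mapsto-z$, and under $(a,b)\mapsto(ca,b/c)$.
* **(Z3)** If every point of $\mathcal D$ precedes every point of $\mathcal D'$, then $Z(\mathcal D\cup\mathcal D')=Z(\mathcal D)Z(\mathcal D')$.

Let $\mathcal D$ be the half-plane $\{a+b\ge0\}$ or the quadrant $[0,\infty)^2$, and put
$$X(a,b)=Z\big(\mathcal D\cap(-\infty,a]\times(-\infty,b]\big).$$
For the half-plane, $X=u$. For the quadrant we write $X=Y$.

In both cases $X(a,b)=1+\int^a\!\int^b1_{\mathcal D}X\,d\mathsf B$, where omitted lower limits are $-\infty$. This is a continuous martingale in $a$. For $\Phi(a;\mathbf b)=E\prod_{i=1}^pX(a,b_i)$, Itô's formula gives
$$\Phi(a;\mathbf b)=1+\sum_{i<j}\int^a\!\!\int^{b_i\wedge b_j}1_{\mathcal D}(a',r)\,\Phi(a';\mathbf b^{ij\to r})\,dr\,da'. \tag{13}$$
Here $\mathbf b^{ij\to r}$ has both $b_i$ and $b_j$ replaced by $r$.

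By (Z1), $X$ is also a martingale in $b$. Consequently:

$(*)$ *$\Phi$ is unchanged when the largest $b_i$ is lowered to the second largest.*

### 5.1 The third and fourth moments

Let $\mathcal D$ be the half-plane. By (13) and $(*)$, the third moment $y(\sigma)$ satisfies
$$y(\sigma)=1+3\int_0^\sigma(\sigma-s)y(s)\,ds.$$
Hence $y(\sigma)=\cosh(\sqrt3\sigma)$, as claimed.

Next let $F(a;x,y)=E[X(a,x)^2X(a,y)^2]$. By $(*)$, equation (13) closes on $F$:
$$F=1+\mathcal TF+4\int^a\!\!\int^{x\wedge y}1_{\mathcal D}(a',r)F(a';r,x\wedge y)\,dr\,da', \tag{14}$$
where
$$\mathcal TF=\int^a\Big(\int^x1_{\mathcal D}(a',r)F(a';r,y)\,dr+\int^y1_{\mathcal D}(a',r)F(a';x,r)\,dr\Big)da'.$$
By Gronwall's lemma, (14) has only one locally bounded solution. We now construct it.

Put $\nu=6/\sqrt5$ and
$$w(\sigma)=\cosh^2\frac{\nu\sigma}2+\frac2{\sqrt5}\int_0^\sigma\sinh\big(\nu(\sigma-r)\big)I_0(2r)\,dr .$$
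Then $w(0)=1$ and $w'(0)=0$. Let $J(a,b)=\sum_n(ab)^n/n!^2$, and define
$$\tilde F=\cosh\big((a+x)_+\big)\cosh\big((a+y)_+\big)+\frac23\int^a\!\!\int^{x\wedge y}1_{\mathcal D}(a',b')\,J(a-a',x-b')J(a-a',y-b')\,w''(a'+b')\,db'\,da'.$$
The product rule and the identity $\partial_aJ(a,b)=\int_0^bJ(a,r)\,dr$ give
$$\tilde F=1+\mathcal T\tilde F+\tfrac23\big(w((a+x\wedge y)_+)-1\big). \tag{15}$$

We claim that $\tilde F(a;b,b)=w(a+b)$ on $\mathcal D$. Both sides depend only on $\sigma=a+b$, so we compare Laplace transforms. Put $s=\sqrt{\beta^2-4}$. Since $J^2=\sum_n\binom{2n}n(ab)^n/n!^2$,
$$\int_0^\infty\!\!\int_0^\infty e^{-\beta(a+b)}J^2\,da\,db=\frac1{\beta s}.$$
From the definition of $w$,
$$\hat w(\beta)=\frac1{5\beta^2-36}\Big(\frac{5\beta^2-18}{\beta}+\frac{12}s\Big).$$
The claim is therefore the identity
$$\hat w=\frac{\beta^2-2}{\beta s^2}+\frac23\cdot\frac{\beta^2\hat w-\beta}{\beta s},\qquad\text{equivalently}\qquad(3s-2\beta)\hat w=\frac{3(\beta^2-2)}{\beta s}-2 .$$
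To check it, multiply by $3s+2\beta$ and use $9s^2-4\beta^2=5\beta^2-36$.

Setting $x=y=b$ in (15) now gives
$$\tfrac13\big(w(a+b)-1\big)=2\int^a\!\!\int^b1_{\mathcal D}(a',r)\,\tilde F(a';r,b)\,dr\,da'.$$
Substituting this into (15) shows that $\tilde F$ solves (14). Thus $Eu^4=w(t/\sqrt2)$. Finally,
$$e^{-\nu\sigma}w(\sigma)\to\frac14+\frac1{\sqrt5\sqrt{\nu^2-4}}=\frac12.$$
This proves (a).

### 5.2 Existence of $\lambda_p$ and the lower bound

Let $p\ge2$ be real. By (Z2), $u(t,x)$ has the law of
$$Z(\{a,b\ge0,\ a+b\le\sigma\})=1+\int_{a,b\ge0,\ a+b\le\sigma}Y\,d\mathsf B .$$
This triangle contains $[0,\sigma/2]^2$, and $ab\le\sigma^2/4$ on it. So (Z1), (Z2) and Burkholder's inequality give
$$\|Y(\tfrac\sigma2,\tfrac\sigma2)\|_p\le\|u(t,x)\|_p\le1+t\sqrt p\;\|Y(\tfrac\sigma2,\tfrac\sigma2)\|_p . \tag{16}$$

Apply (Z1)–(Z3) to the squares $[0,s)^2$ and $[s,s+s']^2$, whose noises are independent. This shows that $s\mapsto\log\|Y(s,s)\|_p$ is superadditive. By Fekete's lemma and (16), $\lambda_p$ exists.

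The function $g=2^{-1/2}\operatorname{sech}$ has $\int g^4=\|g'\|_2^2=1/3$. Hence $K\ge1/\sqrt3$ and $\mathfrak m\ge\mathfrak m_*\ge1/\sqrt{18}$. By (9), $\lambda_p\ge p\sqrt{(p-1)/18}$.

### 5.3 The sharp upper bound

Let $p$ be even. We construct a supersolution of (13) on the quadrant. Its form, an exponential of a weighted sum of order statistics, is modelled on the Bethe ground state used for the parabolic model. The weights are different.

Put $q(x)=\sqrt p-\sqrt{p-x}$ for $0\le x\le p$, and
$$k_n=\int_n^{n+1}q(x)\,dx\quad(1\le n<p),\qquad k_p=\sqrt p+\tfrac23 .$$
The function $q$ is increasing and convex, and $k_{p-1}=\sqrt p-\frac23$. Therefore
$$k_n\ge q(n)\quad(n\ge1),\qquad k_n+k_{n-1}\ge2q(n)\quad(n\ge2). \tag{17}$$
Let $\bar k(n)=k_1+\dots+k_n$, with $\bar k(0)=0$. Then $\bar k(p)\le\frac13(p^{3/2}+3\sqrt p+2)$.

For $\mathbf b\in[0,\infty)^p$, define
$$N(r)=\#\{i:b_i>r\},\qquad\Psi(\mathbf b)=\exp\int_0^\infty\bar k(N(r))\,dr\ \ge1 .$$

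**Lemma 9.** With $\mathsf e=(p-1)\sqrt p/3$,
$$\sum_{i<j}\int_0^{b_i\wedge b_j}\Psi(\mathbf b^{ij\to r})\,dr\le\mathsf e\,\Psi(\mathbf b).$$

*Proof.* Put
$$y_i(r)=1_{\{b_i>r\}}\exp\Big(-\int_r^{b_i}q(N(s))\,ds\Big),\qquad A(r)=\sum_iy_i(r).$$
Moving $b_i$ and $b_j$ down to $r$ lowers $N(s)$, for $s\ge r$, by $1_{\{b_i>s\}}+1_{\{b_j>s\}}$. By (17),
$$\Psi(\mathbf b^{ij\to r})\le y_i(r)y_j(r)\Psi(\mathbf b).$$
Also $\sum_{i<j}y_iy_j\le\frac{p-1}{2p}A^2$. It therefore suffices to prove $\int_0^\infty A^2dr\le\frac23p^{3/2}$.

The function $R=N-A$ is continuous, because the jumps of $N$ and $A$ cancel. It is piecewise smooth, takes values in $[0,p]$, and satisfies $-R'=q(N)A\ge0$. Moreover,
$$2q(N)(\sqrt p-\sqrt R)-A=\big(\sqrt p-\sqrt{p-N}-\sqrt R\big)^2\ge0 .$$
Multiplying by $A$ gives $A^2\le-2(\sqrt p-\sqrt R)R'$. Hence
$$\int_0^\infty A^2dr\le2\int_0^p(\sqrt p-\sqrt z)\,dz=\tfrac23p^{3/2}.\qquad∎$$

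By Lemma 9 and $\Psi\ge1$, the function $e^{\mathsf ea}\Psi(\mathbf b)$ is a supersolution of (13). The kernel of (13) is nonnegative, so
$$EY(a,b)^p\le\exp\big(\mathsf ea+\bar k(p)b\big).$$
Optimizing over $(a,b)\mapsto(ca,b/c)$, as (Z2) permits, gives
$$EY(\tfrac\sigma2,\tfrac\sigma2)^p\le\exp\Big(\sigma\sqrt{\mathsf e\,\bar k(p)}\Big),\qquad \mathsf e\,\bar k(p)\le\frac{(p-1)(p^2+3p+2\sqrt p)}9\le\frac{p^2(p+3)}9 .$$
By (16), for every $t>0$ and every even $p$,
$$\|u(t,x)\|_p\le1+t\sqrt p\,\exp\Big(t\sqrt{\frac{p+3}{18}}\Big).$$

This is the upper bound for even $p$. For real $p$, compare with the even integer in $[p,p+2)$. It follows that $\mathfrak m\le1/\sqrt{18}$, so $\mathfrak m=\mathfrak m_*=1/\sqrt{18}$. The tail formula follows from Theorem 2(b). This completes the proofs of Theorems 2 and 3. ∎

## References

* [BCC] R. M. Balan, L. Chen, X. Chen, *Exact asymptotics of the stochastic wave equation with time-independent noise*, Ann. Inst. H. Poincaré Probab. Statist. 58 (2022), 1590–1620.
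* [BCW] R. M. Balan, L. Chen, J. Wang, *Exact super-exponential moment growth for the one-dimensional hyperbolic Anderson model: Skorohod regime*, arXiv:2611.37647.
* [BS] R. M. Balan, J. Song, *Second order Lyapunov exponents for parabolic and hyperbolic Anderson models*, Bernoulli 25 (2019); arXiv:1704.02411.
* [C] L. Chen, *Stratonovich waves driven by space-time Gaussian noise*, arXiv:2611.23014.
* [CD] L. Chen, R. C. Dalang, *Moment bounds and asymptotics for the stochastic wave equation*, Stochastic Process. Appl. 125 (2015), 1605–1628.
* [CGS] L. Chen, Y. Guo, J. Song, *Moments and asymptotics for a class of SPDEs with space-time white noise*, arXiv:2206.10069.
* [CH] X. Chen, Y. Hu, *Hyperbolic Anderson equations with general time-independent Gaussian noise: Stratonovich regime*, Ann. Probab. 53 (2025), 2144–2195.
* [D] R. C. Dalang, *Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s*, Electron. J. Probab. 4 (1999).
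* [DM] R. C. Dalang, C. Mueller, *Intermittency properties in a hyperbolic Anderson problem*, Ann. Inst. H. Poincaré Probab. Statist. 45 (2009).
* [DMT] R. C. Dalang, C. Mueller, R. Tribe, *A Feynman–Kac-type formula for the deterministic and stochastic wave equations and other p.d.e.'s*, Trans. Amer. Math. Soc. 360 (2008).
* [HW] Y. Hu, X. Wang, *Intermittency properties for a large class of stochastic PDEs driven by fractional space-time noises*, arXiv:2109.03473.
* [S] H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.
* [T] M. Talagrand, *Transportation cost for Gaussian and other product measures*, Geom. Funct. Anal. 6 (1996).
* [WXZ] X. Wang, P. Xia, G. Zheng, *Hyperbolic Anderson model with time-independent rough noise: solvability and exact asymptotics*, arXiv:2611.37469.
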